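\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\bfseries}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\renewcommand{\thelem}{\Alph{lem}}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf Sharp continuity of market outcomes\\[1mm] under arbitrary conflations of goods}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

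\bigskip
{\small
\noindent{\bf Abstract.} We study how competitive equilibria depend on the classification of goods into commodities. We extend the upper-hemicontinuity theorem of Urbinati and LiCalzi from classifications with at most $k$ intervals to all classifications, under the coarsest possible topology. We then determine when payoffs are fully continuous. If relative risk aversion along rays is at most $R$ and utilities are Lipschitz, payoffs are H\"older continuous in the classification with exponent $1/2$ for $R<4$ and $1/4$ for $R=4$, whatever the number of commodities. Both exponents are optimal. For $R>4$ continuity may fail, but a small change in endowments always restores the lost payoffs approximately.
}

\section{Introduction}

A grading standard decides which goods are sold as the same commodity. Standards are revised often: a threshold is moved, a grade is split, a few lots pass from one grade to another. How much can a trader gain or lose from a small revision?

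Urbinati and LiCalzi (2025), henceforth UL, provide a model for this question. The goods form the unit interval, a classification cuts it into at most $k$ intervals, and the resulting commodities are traded competitively. Their main result (Theorem~2) states that the equilibrium correspondence is compact-valued and upper-hemicontinuous in the classification. Its proof relies on the finite-dimensional theorem of Hildenbrand and Mertens (1972).

This leaves three matters open. The theorem restricts the number and the shape of the commodities. It allows an equilibrium to disappear after an arbitrarily small revision. And it does not bound the size of the change in payoffs. We address all three.

First, we allow any probability space of goods with a countably generated $\sigma$-algebra, and any classification, finite or infinite. Prices, allocations and payoffs are upper-hemicontinuous for the pointwise convergence of conditional expectations (Theorem~\ref{thm:uhc}). This is weaker than the convergence used in UL, and no weaker notion works even for two agents with linear preferences. We assume that no agent is satiated by the whole endowment. An example shows that the theorem in UL needs an assumption of this kind too.

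Second, our main result (Theorem~\ref{thm:main}) finds the exact range of curvature over which payoffs are continuous, and the optimal H\"older exponent throughout that range. Suppose that utilities are Lipschitz and that relative risk aversion along rays is at most $R$. A revision of size $d$ changes payoffs by $O(d^{1/2})$ if $R<4$ and by $O(d^{1/4})$ if $R=4$. The constants are explicit and do not involve the number of commodities. Neither exponent can be improved, and for each $R>4$ there is an economy where payoffs are discontinuous.

Third, we drop the bound on curvature. Equilibrium payoffs may then disappear, but they can be recovered up to $O(d^{1/2})$ by changing endowments by $O(d^{1/2})$ (Theorem~\ref{thm:lower}). This exponent is also optimal.

Several literatures are close to ours. Both topologies on classifications come from probability and the economics of information; see Boylan (1971), Kud\=o (1974) and Cotter (1986). Einy et al.\ (2005) study upper semicontinuity of equilibria when the information of traders varies in Boylan's metric. Existence for a fixed infinite classification is essentially due to Bewley (1972), and our proof of upper-hemicontinuity adapts his limit argument. Fuentes (2026) proves continuity of the equilibrium correspondence on a dense set of infinite-dimensional economies. For linear Fisher markets, Kroer et al.\ (2022) bound the regret, envy and welfare loss caused by aggregating goods. We compare instead the exact equilibrium payoffs of two markets, for concave utilities.

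The number $4$ is the classical bound for the law of demand, due to Milleron (1974) and Mitjushin and Polterovich (1978). Its role in the uniqueness of equilibrium under proportional endowments is well known; see Mas-Colell (1991), Dana (1995) for infinitely many goods, and Toda and Walsh (2024). We claim no novelty for uniqueness. Our rates come from a quantitative form of the law of demand, whose remainder is quadratic below $4$ and quartic at $4$.

\section{The model}

We follow UL, without their restrictions on classifications.

\paragraph{Goods.}
The goods and their endowment form a probability space $(\I,\F,\omega)$, with $\F$ countably generated. A bundle is an element of $L^1_+=L^1_+(\omega)$. We identify numbers with constant functions, so the social endowment is the bundle $1$. We write $p\cdot b=\int pb\,d\omega$.

\paragraph{Agents.}
Each agent $i=1,\dots,n$ has a claim $\kappa_i>0$, with $\sum_i\kappa_i=1$, and a concave, monotone and norm-continuous utility $U_i\colon L^1_+\to\mathbb R$. Except in Example~\ref{ex:sat}, we assume
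\begin{equation}\tag{N}
U_i(2)>U_i(1)\qquad\text{for every }i.
\end{equation}
By concavity, monotonicity and continuity, this says exactly that no agent is satiated at the bundle $1$. We normalize $U_i(0)=0$ and $U_i(1)=1$, and put
$$\gamma=\min_i U_i(2)-1\in(0,1].$$
In the examples, $\omega$ is the Lebesgue measure on $[0,1]$ and we omit the rescaling that gives $U_i(1)=1$.

\paragraph{Classifications.}
A \emph{classification} is a sub-$\sigma$-algebra $\G$ of $\F$, up to null sets. The set of all classifications is $\Sigma$, and $E_\G$ is the conditional expectation given $\G$. The tradable bundles are those in $L^1_+(\G)$. A finite partition is identified with the algebra it generates, and its cells are the commodities. For $\I=[0,1]$ with its Borel sets, the domain in UL is the set $\Pi_{(\le k)}$ of partitions into at most $k$ intervals.

\paragraph{The economy given a classification.}
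An allocation $x=(x^i)$ is \emph{feasible for $\G$} if $x^i\in L^1_+(\G)$ and $\sum_ix^i\le1$. A competitive equilibrium of the economy $\Ec(\G)$ is a price $p\in L^1_+(\G)$ with $p\cdot1=1$ and a feasible allocation $x$ such that, for each $i$,
$$p\cdot x^i\le\kappa_i,\qquad\text{and}\qquad p\cdot y>\kappa_i\ \text{ whenever }y\in L^1_+(\G)\text{ and }U_i(y)>U_i(x^i).$$
For a finite partition this is the definition in UL, with prices and bundles written as step functions. We denote by $\W(\G)\subset(L^1)^{n+1}$ the set of equilibria, and by $\Psi(\G)\subset[0,1]^n$ the set of their payoff vectors $(U_i(x^i))_i$.

\subsection{Curvature and sensitivity}

Our quantitative results involve two features of preferences. The economy has \emph{curvature at most $R$} if, for every $i$ and every bounded bundle $b$, the function $\varphi(s)=U_i(sb)$ is differentiable on $(0,\infty)$ and $s^R\varphi'(s)$ is nondecreasing. For smooth $\varphi$ this reads $-s\varphi''(s)\le R\varphi'(s)$, which is a bound on relative risk aversion along rays. No smoothness is required in other directions. Curvature at most $R$ implies curvature at most $R'$ for all $R'>R$.

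The \emph{sensitivity} of the economy measures the harm from losing a small set of goods:
$$\mu(\delta)=\sup\left\{\frac{U_i(b)-U_i(b\one_{\I\setminus A})}{1+\|b\|_\infty}:\ i\le n,\ b\in L^\infty_+,\ \omega(A)\le\delta\right\}.$$
We always have $\mu(0)=0$ and $\mu\le1$. If the utilities are Lipschitz on $L^1_+$, then $\mu(\delta)=O(\delta)$.

A linear or CES utility $(\int b^\rho d\nu)^{1/\rho}$, with $0<\rho\le1$ and $\nu\ll\omega$ a probability, has curvature $0$. Its loss from a set $A$ is at most $\|b\|_\infty\nu(A)/\rho$. A separable utility $\int u(t,b(t))\,d\omega$, with $u(t,\cdot)$ concave, increasing and null at zero, has curvature at most $R$ if each $u(t,\cdot)$ has relative risk aversion at most $R$. Its loss is at most $(1+\|b\|_\infty)\int_Au(t,1)\,d\omega$. The gross substitutes class in Section~2.1 of UL has curvature at most $1$. In all these cases $\mu(\delta)\to0$ as $\delta\to0$, and $\mu(\delta)=O(\delta)$ when $d\nu/d\omega$ or $u(\cdot,1)$ is bounded.

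\section{Equilibria under arbitrary classifications}

The proofs of all numbered results are in the appendix. UL compare classifications through the metric $d_\omega(\G,\Hh)=\max\{\delta_\omega(\G,\Hh),\delta_\omega(\Hh,\G)\}$, where
$$\delta_\omega(\G,\Hh)=\sup_{C\in\G}\,\inf_{D\in\Hh}\,\omega(C\triangle D).$$
We also say that $\G_m\to\G$ \emph{pointwise} if $\|E_{\G_m}f-E_\G f\|_1\to0$ for every $f\in L^1$. This defines a metrizable topology on $\Sigma$, because $L^1$ is separable.

\begin{prop}\label{prop:top}
Convergence in $d_\omega$ implies pointwise convergence. For $\I=[0,1]$, the pointwise closure $\overline\Pi$ of $\bigcup_k\Pi_{(\le k)}$ in $\Sigma$ is compact.
\end{prop}

The first statement is known; see Rogge (1974). Its converse is false. Under the Lebesgue measure, the partition into $m$ equal intervals converges pointwise to the Borel $\sigma$-algebra and stays at distance $1/2$ from it.

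\begin{thm}\label{thm:uhc}
Give $\Sigma$ the pointwise topology and $L^1$ the weak topology.
\begin{enumerate}
\item[(a)] The correspondences $\W$ and $\Psi$ have nonempty compact values and are upper-hemicontinuous on $\Sigma$.
\item[(b)] At every finite classification, $\W$ is also upper-hemicontinuous from $(\Sigma,d_\omega)$ to the norm topology.
\item[(c)] Conversely, let $\G_m,\G\in\Sigma$. Suppose that, in every economy of two agents with linear utilities and equal claims, every cluster point of every sequence $u_m\in\Psi(\G_m)$ lies in $\Psi(\G)$. Then $\G_m\to\G$ pointwise.
\end{enumerate}
\end{thm}

Restricting (a) and (b) to $\Pi_{(\le k)}$ gives Theorem~2 in UL, under (N). UL use compactness to obtain an optimal classification with at most $k$ intervals. Since an upper-hemicontinuous correspondence with compact values maps compact sets to compact sets, that conclusion extends as follows.

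\begin{cor}
Let $\mathcal C$ be a nonempty closed subset of $\overline\Pi$. The payoff vectors of the equilibria based on classifications in $\mathcal C$ form a compact set. In particular, one of these equilibria is Pareto-optimal among them.
\end{cor}

The stated assumptions in UL allow satiation. The next example shows that (N) cannot simply be dropped, either here or in their Theorem~2 and Corollary~3.

\begin{example}\label{ex:sat}
Two agents have equal claims and utilities $U_1(b)=\min\{\int b,1/4\}$ and $U_2(b)=\int b$. Under the trivial classification $\{\I\}$, agent 2 obtains $1/2$.

Let $\pi_\eps=\{[0,\eps),[\eps,1]\}$ with $0<\eps<1/3$, and choose prices so that the two commodities have total values $1/3$ and $2/3$. Give agent 1 all of the first commodity and a quarter of the second, and give the rest to agent 2. Each spends $1/2$. Agent 1 is satiated, and agent 2 buys only the commodity with the lower unit price. So this is an equilibrium. As $\eps\to0$ we have $d_\omega(\pi_\eps,\{\I\})\to0$, while the payoff of agent 2 tends to $3/4$.
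\end{example}

\section{Continuity of payoffs}

We now ask whether equilibrium payoffs persist after a revision, and how far they move. For two classifications $\G$ and $\Hh$, put
$$\eps_i(\G,\Hh)=\frac{n}{\gamma\kappa_i}\,\mu\bigl(4d_\omega(\G,\Hh)\bigr).$$

\begin{thm}\label{thm:main}
If the economy has curvature at most $4$, then $\Psi$ is a single-valued function on $\Sigma$, continuous for the pointwise topology. For all $\G,\Hh\in\Sigma$ and all $i$,
\begin{equation}\label{eq:quartic}
|\Psi_i(\G)-\Psi_i(\Hh)|\le20\,\eps_i(\G,\Hh)^{1/4}.
\end{equation}
If the economy has curvature at most $R$ for some $R\in[3,4)$, then
\begin{equation}\label{eq:quadratic}
|\Psi_i(\G)-\Psi_i(\Hh)|\le26\left(\frac{\eps_i(\G,\Hh)}{4-R}\right)^{1/2}.
\end{equation}
These statements are sharp, already for two agents with Lipschitz utilities and classifications in $\Pi_{(\le3)}$. The exponent in \eqref{eq:quartic} cannot be increased. The exponent in \eqref{eq:quadratic} cannot be increased even for linear utilities. For every $R>4$, there is an economy with curvature at most $R$ in which $\Psi$ is not lower-hemicontinuous for $d_\omega$.
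\end{thm}

Economies with curvature below $3$ are covered by taking $R=3$. When $\mu(\delta)=O(\delta)$, the two bounds say that $\Psi$ is H\"older continuous on the whole of $(\Sigma,d_\omega)$, with exponents $1/4$ and $1/2$.

The proof has two ingredients. Any allocation under one finite classification can be copied under another, except on a set of goods of measure at most $4d_\omega$, however many commodities there are. Each agent can therefore compare her bundle in one equilibrium with a copy of her bundle in the other. A quantitative law of demand then shows that, if her payoffs differ much, the two copies together cost more than twice her budget. Feasibility limits this excess.

The next three subsections establish sharpness.

\subsection{Curvature below four}

The square root appears when a thin commodity links the two sides of the market. Adding a mass $\eps^2$ of goods to a commodity of size $\eps$ changes its quality by an amount of order $\eps$, and this moves the terms of all trades.

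\begin{example}\label{ex:linear}
Two agents have equal claims and utilities $U_i(b)=\int b\,d\nu_i$. The density of $\nu_1$ is $2$ on $[0,1/2)$ and $1$ on $[1/2,1]$, and the density of $\nu_2$ is the reverse. Let $\pi$ have cuts at $1/2-\eps$ and $1/2+\eps$. Let $\rho$ have cuts at $1/2-\eps-\eps^2$ and $1/2+\eps$, so that $d_\omega(\pi,\rho)\le\eps^2$. In either case call the commodities $A,B,C$ from left to right.

Under $\rho$ we have
$$\nu_1(A)=1-2\eps-2\eps^2,\quad\nu_1(B)=3\eps+2\eps^2,\quad\nu_2(B)=3\eps+\eps^2,\quad\nu_2(C)=1-2\eps.$$
Let the total values of $A,B,C$ be proportional to $\nu_1(A)/\nu_1(B)$, $1$ and $\nu_2(C)/\nu_2(B)$. Then the best purchases are $A$ and $B$ for agent 1, and $B$ and $C$ for agent 2. As in Section~3.3 of UL, the two spend equal amounts when agent 1 receives $A$ and the fraction
$$\frac12\left[\frac{\nu_2(C)}{\nu_2(B)}-\frac{\nu_1(A)}{\nu_1(B)}+1\right]$$
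of $B$, and agent 2 receives the rest. This fraction tends to $5/9$. So for small $\eps$ we have an equilibrium, whose payoffs satisfy
$$\frac{u_1}{u_2}=\frac{\nu_1(B)}{\nu_2(B)}=1+\frac{\eps}{3+\eps}.$$
Under $\pi$ the two payoffs are equal, by symmetry and uniqueness. All payoffs lie in $[3/4,3/2]$. Hence $\Psi(\pi)$ and $\Psi(\rho)$ differ by at least a constant times $\eps\ge d_\omega(\pi,\rho)^{1/2}$.
\end{example}

\subsection{Curvature equal to four}

At the threshold, income and substitution effects can cancel to first order. In the appendix we construct utilities for which the cancellation occurs along a sequence of classifications.

\begin{prop}\label{prop:critical}
There is an economy of two agents, with equal claims, Lipschitz utilities and curvature at most $4$, with the following property. For some $c>0$ and some $\pi_j,\rho_j\in\Pi_{(\le2)}$ with $0<d_\omega(\pi_j,\rho_j)\to0$,
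$$|\Psi_1(\pi_j)-\Psi_1(\rho_j)|\ge c\,d_\omega(\pi_j,\rho_j)^{1/4}\qquad\text{for all }j.$$
\end{prop}

\subsection{Curvature above four}

The next example uses mirror-image quasilinear preferences, in the tradition of Shapley and Shubik (1977).

\begin{example}\label{ex:jump}
Fix $R>4$ and let $z_0=R/(2R-4)\in(1/2,1)$. Choose $c$ with $z_0<1/2+c<1$. Define a concave function $v$ by $v(0)=0$ and
$$v'(z)=\frac{c^2}{(\max\{z,z_0\}-1/2)^2}.$$
Its relative risk aversion is $0$ below $z_0$, and $2z/(z-1/2)\le R$ above $z_0$. Two agents have equal claims and utilities
$$U_1(b)=2\int_0^{1/2}b+2\int_{1/2}^1v(b),\qquad U_2(b)=2\int_0^{1/2}v(b)+2\int_{1/2}^1b.$$
These are Lipschitz and strictly monotone, with curvature at most $R$.

Let $\pi_\eps$ have a single cut at $(1+\eps)/2$, and describe a bundle by its levels $(z_1,z_2)$ on the two commodities. The utilities become
$$z_1+\eps v(z_1)+(1-\eps)v(z_2)\qquad\text{and}\qquad v(z_1)+\eps z_1+(1-\eps)z_2.$$
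Markets clear in equilibrium, so we can write $x^1=(\frac12-Y,\frac12+X)$ and $x^2=(\frac12+Y,\frac12-X)$. Since $v'(1/2+c)=1$, for $\eps=0$ the allocation $X=Y=c$ is competitive at equal prices. It is also the unique maximizer of $U_1+U_2$.

Suppose that its payoffs were a limit of equilibrium payoffs under $\pi_\eps$, along a sequence of positive $\eps\to0$. Uniqueness of the maximizer forces $X,Y\to c$, so the allocations are eventually interior. Let $r$ be the total value of the second commodity divided by that of the first. The budget constraint gives $r=Y/X$, and the first-order conditions give
$$r=\frac{(1-\eps)\,c^2/X^2}{1+\eps v'(\frac12-Y)}<\frac{c^2}{X^2},\qquad\frac1r=\frac{c^2/Y^2+\eps}{1-\eps}>\frac{c^2}{Y^2}.$$
The first says $XY<c^2$ and the second says $XY>c^2$. So $\Psi$ is not lower-hemicontinuous at $\pi_0$.
\end{example}

\section{Restoring equilibrium payoffs}

Example~\ref{ex:jump} rules out a continuity theorem for all preferences at fixed endowments. However, a designer who revises the classification can offset the effect on payoffs by a small change in endowments.

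Say that a payoff vector $u$ is \emph{$\eta$-attainable under $\Hh$} if there are endowments $e^i\in L^\infty_+(\Hh)$, and a competitive allocation $y$ of the economy with classification $\Hh$ and these endowments, such that
$$\|e^i-\kappa_i\|_\infty\le\eta\qquad\text{and}\qquad|U_i(y^i)-u_i|\le\eta\qquad\text{for every }i.$$
In that economy the supply is $\sum_ie^i$ and the budget of agent $i$ is $p\cdot e^i$. The equilibrium is exact, and the change in endowments is small for every good.

\begin{thm}\label{thm:lower}
Let $\G\in\Sigma$ and $u\in\Psi(\G)$.
\begin{enumerate}
\item[(a)] If $\G_m\to\G$ pointwise, then $u$ is $\eta_m$-attainable under $\G_m$ for some $\eta_m\to0$.
\item[(b)] For every $\Hh\in\Sigma$, the vector $u$ is $C\mu(4d_\omega(\G,\Hh))^{1/2}$-attainable under $\Hh$. The constant $C$ depends only on $\gamma$ and the claims.
\item[(c)] If the economy has curvature at most $R$ for some finite $R$, then (a) and (b) hold with a redistribution of claims only: the $e^i$ can be taken to be positive constants with sum $1$. The constant $C$ then depends on $R$ as well.
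\end{enumerate}
\end{thm}

The exponent $1/2$ is optimal. Take the classification $\pi$ in Example~\ref{ex:linear}, endowments within $\eta<1/2$ of $1/2$, and any equilibrium, with payoffs $v_1,v_2$. Let $\lambda_i$ be the largest utility that $i$ can buy with a unit of money, so that $v_i=\lambda_i\,p\cdot e^i$. If $\lambda_1\le\lambda_2$, then $v_1/v_2\le(1+2\eta)/(1-2\eta)$. If $\lambda_1>\lambda_2$, then agent 1 buys neither $B$ nor $C$, which she values no more than agent 2 does. Then $v_1\le(1+2\eta)\nu_1(A)$ and $v_2\ge(1-2\eta)\nu_2(C)$, and the same bound follows. Under $\rho$ the ratio of payoffs is $1+\eps/(3+\eps)$. So $\Psi(\rho)$ is $\eta$-attainable under $\pi$ only if $\eta$ is at least a constant times $\eps$.

\section{Conclusions}

The stability of competitive outcomes under conflation does not depend on the number or the shape of the commodities. Upper-hemicontinuity holds for all classifications once satiation is excluded. A bound $R$ on curvature guarantees continuity of payoffs exactly when $R\le4$, and the optimal exponent falls from $1/2$ to $1/4$ at the endpoint.

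Our results on rates and on lower-hemicontinuity concern payoffs only, and we make no such claim for prices or allocations. The rates are informative when the sensitivity $\mu$ tends to zero, as it does for linear, CES, separable and Lipschitz utilities. The qualitative results do not need this.

\appendix
\section*{Appendix: proofs}

We use two standard facts. A concave and norm-continuous function on a closed convex set is weakly upper-semicontinuous (Mazur). A uniformly integrable sequence in $L^1$ has a weakly convergent subsequence (Dunford--Pettis). In particular, the feasible allocations for a classification form a weakly compact set.

\subsection*{Three lemmas}

\begin{lem}\label{lem:mult}
Let $(p,x)\in\W(\G)$ have payoffs $u$. Then $p\cdot x^i=\kappa_i$, and there are numbers $\lambda_i\in[\gamma/2,1/\kappa_i]$ such that
\begin{equation}\label{eq:mult}
U_i(z)\le u_i+\lambda_i(p\cdot z-\kappa_i)\qquad\text{for all }z\in L^\infty_+(\G).
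\end{equation}
The allocation $x$ is Pareto-optimal among those feasible for $\G$.
\end{lem}

\begin{proof}
The function $t\mapsto\sup\{U_i(z):z\in L^\infty_+(\G),\ p\cdot z\le t\}$ is concave, nonnegative and nondecreasing on $[0,\infty)$. It equals $u_i$ at the interior point $\kappa_i$. So it is finite and has a supergradient $\lambda_i\ge0$ at $\kappa_i$, which gives \eqref{eq:mult}. The choice $z=0$ gives $\lambda_i\kappa_i\le u_i\le1$, the choice $z=2$ gives $\gamma\le2\lambda_i$, and the choice $z=x^i$ gives $p\cdot x^i\ge\kappa_i$. Finally, \eqref{eq:mult} implies $\sum_i(U_i(z^i)-u_i)/\lambda_i\le0$ for every feasible $z$.
\end{proof}

The second lemma is in the spirit of the uniform inequalities for $d_\omega$ in Landers and Rogge (1986) and Van Zandt (1993).

\begin{lem}\label{lem:copy}
Let $\bar\mu=\mu(4d_\omega(\G,\Hh))$. For every allocation $y$ feasible for $\Hh$, there is an allocation $\tilde y$ feasible for $\G$ such that
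$$U_i(s\tilde y^i)\ge U_i(sy^i)-(1+s)\bar\mu\qquad\text{for all }i\text{ and all }s\ge0.$$
\end{lem}

\begin{proof}
Write $d=d_\omega(\G,\Hh)$. Suppose first that $y$ is constant on each cell of a partition $C_1,\dots,C_k$ in $\Hh$, and let $q_j=E_\G\one_{C_j}$. For a union $S$ of cells let $q_S=E_\G\one_S$. Every $D\in\G$ satisfies
$$\omega(S\triangle D)=\int_D(1-q_S)\,d\omega+\int_{\I\setminus D}q_S\,d\omega\ge\int q_S(1-q_S)\,d\omega,$$
so the last integral is at most $d$. The average of $q_S(1-q_S)$ over the $2^k$ unions is
$$\frac14\sum_{j\ne l}q_jq_l=\frac14\Bigl(1-\sum_jq_j^2\Bigr)\ge\frac14\bigl(1-\max_jq_j\bigr).$$
Hence $\int\max_jq_j\,d\omega\ge1-4d$. Let $D_j\in\G$ be the set where $j$ is the first index attaining the maximum. Then $\sum_j\omega(C_j\cap D_j)=\int\max_jq_j\,d\omega\ge1-4d$. Let $\tilde y$ take on $D_j$ the value that $y$ takes on $C_j$. It is feasible for $\G$ and agrees with $y$ outside a set $A$ with $\omega(A)\le4d$. Since $\tilde y^i\ge y^i\one_{\I\setminus A}$, the inequality follows from the definition of $\mu$.

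In general, take simple allocations $y_m$, feasible for $\Hh$, that converge to $y$ in norm. Let $\tilde y$ be the weak limit of a subsequence of their copies $\tilde y_m$. Along it, for each $i$ and $s$,
$$U_i(s\tilde y^i)\ge\limsup_mU_i(s\tilde y^i_m)\ge U_i(sy^i)-(1+s)\bar\mu.$$
This proves the lemma.
\end{proof}

The third lemma is the inequality behind the quantitative law of demand. Let $\phi_R(s)=\int_1^st^{-R}dt$. If the curvature is at most $R$, then $\varphi(s)=U_i(sb)$ satisfies
\begin{equation}\label{eq:ray}
\varphi(s)\ge\varphi(1)+\varphi'(1)\phi_R(s)\qquad\text{for all }s>0,
\end{equation}
because $\varphi'(t)-\varphi'(1)t^{-R}$ is nonpositive for $t<1$ and nonnegative for $t>1$. For $R>1$, $\beta=1-1/R$, $a,a'>0$ and $P\ge0$, define
\begin{equation}\label{eq:Gamma}
\Gamma(a,a',P)=\inf_{s>0}\bigl[a(sP-1)-a'\phi_R(s)\bigr]=\frac{(aP)^\beta(a')^{1-\beta}}{\beta}-a-\frac{a'}{R-1}.
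\end{equation}
The infimum is attained at $s^R=a'/(aP)$, or approached as $s\to\infty$ if $P=0$.

\begin{lem}\label{lem:demand}
Let $3\le R\le4$. Put $h(w)=(4-R)w^2/16$ if $R<4$, and $h(w)=w^4/768$ if $R=4$. If $P=M(1+w)$ and $Q=M(1-w)$ with $M\ge0$ and $|w|\le1$, then
$$\Gamma(a,a',P)+\Gamma(a',a,Q)\le(a+a')\bigl[M(1-h(w))-1\bigr].$$
\end{lem}

\begin{proof}
The left side equals $(a+a')(M^\beta N-1)/\beta$, where
$$N=\frac{a^\beta(a')^{1-\beta}(1+w)^\beta+(a')^\beta a^{1-\beta}(1-w)^\beta}{a+a'}.$$
Since $(z^\beta-1)/\beta\le z-1$, it suffices to prove $N^{1/\beta}\le1-h(w)$. Note that $N$ depends on $a$ and $a'$ only through their ratio.

Suppose $R<4$. Take $a=e^\theta$ and $a'=e^{-\theta}$, and put $c=2\beta-1\in(0,1)$ and $r=R/4$. Then $1-c^2=\beta/r$. H\"older's inequality with exponents $1/c^2$ and $1/(1-c^2)$ gives
\begin{align*}
N\cosh\theta&=\frac{e^{c\theta}(1+w)^\beta+e^{-c\theta}(1-w)^\beta}{2}\\
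&\le\bigl[\cosh(\theta/c)\bigr]^{c^2}\left[\frac{(1+w)^r+(1-w)^r}{2}\right]^{\beta/r}.
\end{align*}
By concavity, $c\tanh(t/c)\le\tanh t$ for $t\ge0$. Integrating gives $[\cosh(\theta/c)]^{c^2}\le\cosh\theta$. In the binomial series of $(1+w)^r$, all coefficients of positive even degree are negative. So the last bracket is at most $1-r(1-r)w^2/2\le1-h(w)$. Therefore $N^{1/\beta}\le(1-h(w))^{1/r}\le1-h(w)$.

Suppose $R=4$. Take $a=(1+\xi)/2$ and $a'=(1-\xi)/2$. Define $A$ and $B$ by $A\pm B=\sqrt{1\pm w}$, so that $A^2+B^2=1$ and $2AB=w$. By the Cauchy--Schwarz inequality,
$$\bigl[\sqrt a\,(1+w)^{3/4}+\sqrt{a'}\,(1-w)^{3/4}\bigr]^2\le2\bigl[a\sqrt{1+w}+a'\sqrt{1-w}\bigr]=2(A+\xi B).$$
Hence
$$N^4\le(1-\xi^2)(A+\xi B)^2=1-\xi^4-(1-\xi^2)(\xi A-B)^2.$$
If $|\xi|\ge|B|/2$, then $\xi^4\ge B^4/16$. Otherwise $(1-\xi^2)(\xi A-B)^2\ge3B^2/16\ge B^4/16$. As $|B|\ge|w|/2$, we get $N^4\le1-w^4/256$, and so $N^{4/3}\le1-w^4/768$.
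\end{proof}

\subsection*{Proof of Proposition~\ref{prop:top}}

Let $d=d_\omega(\G,\Hh)$. For $C\in\Hh$ and $D\in\G$ we have $\|\one_C-E_\G\one_C\|_1\le2\omega(C\triangle D)$. Integrating over level sets gives
\begin{equation}\label{eq:level}
\|g-E_\G g\|_1\le2Nd\qquad\text{if $g$ is $\Hh$-measurable and }0\le g\le N.
\end{equation}
The same holds with $\G$ and $\Hh$ exchanged. So, for $0\le f\le1$,
$$\|E_\G f-E_\Hh f\|_2^2=f\cdot(E_\G f-E_\Hh E_\G f)+f\cdot(E_\Hh f-E_\G E_\Hh f)\le4d.$$
Such functions span a dense subspace of $L^1$, which proves the first statement.

Let $\pi_m$ be partitions into intervals. For each $t$, the functions $E_{\pi_m}\one_{[0,t]}$ are nonincreasing with values in $[0,1]$. By Helly's theorem they lie in a norm-compact subset of $L^1$. Countably many of the $\one_{[0,t]}$ span a dense subspace. So, along a diagonal subsequence, $E_{\pi_m}f$ converges in norm to a limit $Ef$ for every $f\in L^1$. The operator $E$ is a linear contraction with $E^2=E$ and $E1=1$. Every such operator on $L^1$ of a probability space is a conditional expectation (Douglas, 1965). Thus $\bigcup_k\Pi_{(\le k)}$ is relatively compact in the metrizable space $\Sigma$. \qed

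\subsection*{Proof of Theorem~\ref{thm:uhc}}

\paragraph{Part (a).}
Let $\G_m\to\G$ pointwise, and write $E_m=E_{\G_m}$ and $E=E_\G$. We first observe:
\begin{quote}
$(*)$ If $g_m$ is $\G_m$-measurable, $(g_m)$ is uniformly integrable and $g_m\to g$ weakly, then $g$ is $\G$-measurable.
\end{quote}
Indeed, for bounded $f$ the functions $E_mf-Ef$ are uniformly bounded and tend to zero in measure. So $g_m\cdot(f-Ef)=g_m\cdot(E_mf-Ef)\to0$. This gives $g\cdot f=Eg\cdot f$ for all such $f$.

Let $(p_m,x_m)\in\W(\G_m)$. Passing to a subsequence, assume that $x_m\to x$ weakly and $U_i(x^i_m)\to u_i$. By $(*)$, $x$ is feasible for $\G$. Also $U_i(x^i)\ge u_i$. For $0<\eps<1$ we have $x^i+\eps\ge(1-\eps/2)x^i+(\eps/2)2$, so (N) gives $U_i(x^i+\eps)>u_i$.

Suppose that $y\in L^\infty_+(\G)$, $U_i(y)>u_i$ and $\omega(A_m)\to0$. The bundles $y_m=E_m(y\one_{\I\setminus A_m})$ converge to $y$ in norm, so agent $i$ eventually prefers $y_m$ strictly to $x^i_m$. Hence
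\begin{equation}\label{eq:pref}
p_m\cdot(y\one_{\I\setminus A_m})=p_m\cdot y_m>\kappa_i\qquad\text{for all large }m.
\end{equation}
Take $y=x^i+\eps$ and sum over $i$. We get $(1+n\eps)\int_{\I\setminus A_m}p_m\,d\omega>1$ for large $m$. Thus $\int_{A_m}p_m\,d\omega\to0$ whenever $\omega(A_m)\to0$, which means that $(p_m)$ is uniformly integrable. Along a further subsequence $p_m\to p$ weakly. Then $p\cdot1=1$, and $p\in L^1_+(\G)$ by $(*)$.

By \eqref{eq:pref} with $A_m=\emptyset$, every $y\in L^\infty_+(\G)$ with $U_i(y)>u_i$ satisfies $p\cdot y\ge\kappa_i$. If $y\in L^1_+(\G)$ and $U_i(y)>u_i$, this applies to $(1-1/N)\min\{y,N\}$ for large $N$, and so $p\cdot y>\kappa_i$. Taking $y=x^i+\eps$ and letting $\eps\to0$ gives $p\cdot x^i\ge\kappa_i$ for all $i$. Feasibility forces equality, which in turn excludes $U_i(x^i)>u_i$. So $(p,x)\in\W(\G)$, with payoffs $u$.

We have shown that every sequence of equilibria of $\Ec(\G_m)$ has a subsequence that converges, together with its payoffs, to an equilibrium of $\Ec(\G)$. Since $\Sigma$ is metrizable, this gives upper-hemicontinuity. With $\G_m=\G$ it gives compact values, by the Eberlein--\v Smulian theorem.

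For a finite classification an equilibrium exists, because utilities are continuous, concave and monotone, endowments are strictly positive, and no feasible bundle is a satiation point (Debreu, 1962). Every $\G$ is countably generated up to null sets, so by martingale convergence it is a pointwise limit of finite classifications. Hence $\W(\G)\ne\emptyset$.

\paragraph{Part (b).}
Let $\G$ be finite and $d_\omega(\G_m,\G)\to0$. By Proposition~\ref{prop:top}, part (a) applies. Let $g_m\to g$ be the price or one of the bundles along the subsequence found there. By \eqref{eq:level},
$$\|g_m-Eg_m\|_1\le2Nd_\omega(\G_m,\G)+2\|(g_m-N)^+\|_1\qquad\text{for every }N.$$
By uniform integrability, the left side tends to zero. Since $E$ has finite rank, $Eg_m\to Eg=g$ in norm. Hence $g_m\to g$ in norm.

\paragraph{Part (c).}
Let $A\in\G$ with $0<\omega(A)<1$. Let $U_1(b)$ and $U_2(b)$ be the averages of $b$ over $A$ and over $\I\setminus A$. By Pareto-optimality, $\Psi(\G)=\{(1,1)\}$. So the payoffs of equilibrium allocations $x_m$ of $\Ec(\G_m)$ tend to $(1,1)$, which forces $x^1_m\to\one_A$ in norm. Then $\|E_m\one_A-\one_A\|_1\le2\|x^1_m-\one_A\|_1\to0$.

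Next let $|f|\le1$ and $Ef=0$. Take $U_1(b)=(1+f)\cdot b$ and $U_2(b)=(1-f)\cdot b$. On $L^1_+(\G)$ both equal $\int b\,d\omega$, so $\Psi(\G)=\{(\frac12,\frac12)\}$. The allocation $\bigl(\frac12(1+E_mf),\frac12(1-E_mf)\bigr)$ is feasible for $\G_m$ and gives each agent $\frac12(1+\|E_mf\|_2^2)$. In equilibrium some agent obtains at least this much. So $\|E_mf\|_2\to0$.

The constants and these two kinds of functions span a dense subspace of $L^1$. Hence $\G_m\to\G$ pointwise. \qed

\subsection*{Proof of Theorem~\ref{thm:main}}

Let the curvature be at most $R\in[3,4]$. Take any $(p,x)\in\W(\G)$ and $(q,y)\in\W(\Hh)$, with payoffs $u$ and $v$ and with multipliers $\lambda_i$ and $\lambda_i'$ from Lemma~\ref{lem:mult}. Put $a_i=\lambda_i\kappa_i$ and $a_i'=\lambda_i'\kappa_i$. Both lie in $[\gamma\kappa_i/2,1]$. By \eqref{eq:mult} with $z=sx^i$, the number $a_i$ is the derivative of $U_i(sx^i)$ at $s=1$. Likewise, $a_i'$ is the derivative of $U_i(sy^i)$ at $s=1$.

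Lemma~\ref{lem:copy} gives a copy $\tilde y$ of $y$ that is feasible for $\G$, and a copy $\tilde x$ of $x$ that is feasible for $\Hh$. Define
$$P_i=\frac{p\cdot\tilde y^i}{\kappa_i}+\frac{\bar\mu}{a_i},\qquad Q_i=\frac{q\cdot\tilde x^i}{\kappa_i}+\frac{\bar\mu}{a_i'},\qquad\zeta_i=\frac{2\bar\mu}{\gamma\kappa_i}.$$
Write $P_i=M_i(1+w_i)$ and $Q_i=M_i(1-w_i)$, with $M_i\ge0$ and $|w_i|\le1$. Since the copies are feasible,
\begin{equation}\label{eq:agg}
\sum_i\kappa_iM_i\le1+\sum_i\kappa_i\zeta_i.
\end{equation}

By \eqref{eq:ray}, Lemma~\ref{lem:copy} and \eqref{eq:mult}, for every $s>0$,
\begin{equation}\label{eq:chain}
v_i+a_i'\phi_R(s)\le U_i(sy^i)\le U_i(s\tilde y^i)+(1+s)\bar\mu\le u_i+a_i(sP_i-1)+\bar\mu.
\end{equation}
Thus $v_i-u_i-\bar\mu\le\Gamma(a_i,a_i',P_i)$. Symmetrically, $u_i-v_i-\bar\mu\le\Gamma(a_i',a_i,Q_i)$. Adding these and using Lemma~\ref{lem:demand} gives
$$M_i(1-h(w_i))-1\ge-\frac{2\bar\mu}{a_i+a_i'}\ge-\zeta_i.$$
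So the numbers $M_i-1+\zeta_i$ are nonnegative. By \eqref{eq:agg}, their sum with weights $\kappa_i$ is at most $4n\bar\mu/\gamma$. Writing $\eps_i=\eps_i(\G,\Hh)$, we obtain
\begin{equation}\label{eq:each}
0\le M_ih(w_i)\le M_i-1+\zeta_i\le4\eps_i.
\end{equation}

Payoffs lie in $[0,1]$, so both bounds in the theorem are trivial if $\eps_i>1/4$. Assume $\eps_i\le1/4$. Then $\zeta_i\le1/2$, and \eqref{eq:each} gives $1/2\le M_i\le2$ and $h(w_i)\le8\eps_i$. It also shows that $P_i-1$ and $Q_i-1$ are at most $4\eps_i+2|w_i|$. Now take $s=1$ in \eqref{eq:chain} and in its symmetric version. Since $a_i,a_i'\le1$ and $\bar\mu\le\eps_i$,
$$|u_i-v_i|\le5\eps_i+2|w_i|.$$
For $R=4$ we have $|w_i|\le(6144\,\eps_i)^{1/4}\le9\eps_i^{1/4}$ and $5\eps_i\le2\eps_i^{1/4}$, which gives \eqref{eq:quartic}. For $R<4$ we have $|w_i|\le(128\,\eps_i/(4-R))^{1/2}$ and $5\eps_i\le\frac52(\eps_i/(4-R))^{1/2}$, which gives \eqref{eq:quadratic}.

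The two equilibria were arbitrary. Taking $\Hh=\G$ and using $\mu(0)=0$ shows that $\Psi$ is single-valued. It is then continuous for the pointwise topology, by Theorem~\ref{thm:uhc}. Sharpness follows from Example~\ref{ex:linear}, Proposition~\ref{prop:critical} and Example~\ref{ex:jump}. \qed

\subsection*{Proof of Proposition~\ref{prop:critical}}

We first list the intended equilibria and then build utilities that support them, in the manner of Afriat (1967). Throughout, $R=4$ in \eqref{eq:Gamma}, and $j$ ranges over the integers above a sufficiently large $J$.

\paragraph{The equilibria.}
Let
$$\theta_j=4^{-j},\qquad K_j=\left(\frac{\cosh\theta_j}{\cosh2\theta_j}\right)^{4/3},\qquad P_j=K_je^{2\theta_j},\qquad Q_j=K_je^{-2\theta_j}.$$
Since $\cosh^4\theta=\cosh2\theta+\sinh^4\theta$,
$$\delta_j:=P_j+Q_j-2=2\left(1+\frac{\sinh^4\theta_j}{\cosh2\theta_j}\right)^{1/3}-2\sim\frac23\theta_j^4.$$
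Substitution in \eqref{eq:Gamma} gives
\begin{equation}\label{eq:Delta}
\Delta_j:=\Gamma(e^{\theta_j},e^{-\theta_j},P_j)=-\Gamma(e^{-\theta_j},e^{\theta_j},Q_j)\sim2\theta_j.
\end{equation}
For each index $\sigma=(j,\pm)$ put
\begin{gather*}
t_\sigma=\tfrac12+2^{-j}\pm\tfrac12\delta_j,\qquad\eps_\sigma=\pm(1-Q_j),\\
u^1_\sigma=2+2^{-j-1}\pm\tfrac12\Delta_j,\qquad u^2_\sigma=4-u^1_\sigma,\qquad a^1_\sigma=e^{\mp\theta_j},\qquad a^2_\sigma=e^{\pm\theta_j}.
\end{gather*}
Let $\pi_\sigma=\{[0,t_\sigma),[t_\sigma,1]\}$. Let $p_\sigma$ be the price that gives these commodities the total values $(1-\eps_\sigma)/2$ and $(1+\eps_\sigma)/2$. The bundles
$$x^1_\sigma=\frac{1+\eps_\sigma}{4}+\frac12\one_{[0,t_\sigma)},\qquad x^2_\sigma=\frac{1-\eps_\sigma}{4}+\frac12\one_{[t_\sigma,1]}$$
sum to $1$, and each costs $1/2$ at $p_\sigma$.

Choose functions $0\le g^i_\sigma\le2$ with $E_{\pi_\sigma}g^i_\sigma=p_\sigma$ such that, on $[2/5,3/5]$, we have $g^1_\sigma=\one_{[t_\sigma,1]}$ and $g^2_\sigma=\one_{[0,t_\sigma)}$. Suitable constant values on $[0,2/5)$ and $(3/5,1]$ achieve this. The numbers $c^i_{\sigma\tau}=2g^i_\sigma\cdot x^i_\tau$ are
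$$c^1_{\sigma\tau}=c^2_{\tau\sigma}=1+\frac{\eps_\tau-\eps_\sigma}{2}+(t_\tau-t_\sigma)^+.$$
For large $J$ we have $c^i_{\sigma\tau}\ge1/2$ and $1/2\le a^i_\sigma\le3/2\le u^i_\sigma\le3$.

\paragraph{Their compatibility.}
We claim that, for large $J$,
\begin{equation}\label{eq:afriat}
u^i_\tau-u^i_\sigma\le\Gamma(a^i_\sigma,a^i_\tau,c^i_{\sigma\tau})\qquad\text{for all }i,\sigma,\tau.
\end{equation}
If $\sigma=\tau$, both sides vanish. If $\sigma=(j,-)$ and $\tau=(j,+)$, then $c^1_{\sigma\tau}=c^2_{\tau\sigma}=P_j$ and $c^1_{\tau\sigma}=c^2_{\sigma\tau}=Q_j$. So \eqref{eq:Delta} gives equality for both agents and in both orders. Finally, let $\sigma$ and $\tau$ have first components $j\ne l$, and put $D=2^{-l}-2^{-j}$. Then $\theta_j,\theta_l\le4D^2$. Near $(1,1,1)$ the function $\Gamma$ is smooth, and at that point $\Gamma=0$ and $\partial\Gamma/\partial P=1$. So, for $i=1$, the left side of \eqref{eq:afriat} is $D/2+O(D^2)$ and the right side is $D^++O(D^2)$, with absolute constants. For $i=2$, replace $D$ by $-D$. In both cases the slack is $|D|/2+O(D^2)$. Since $|D|\le2^{-J}$, it is positive for large $J$.

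\paragraph{The utilities.}
Fix an agent and drop the index $i$. A \emph{plan} for $b\in L^1_+$ is a finite, possibly empty, list of triples $(\alpha_l,s_l,\tau_l)$ with $\alpha_l\ge0$, $s_l>0$ and
$$\sum_l\alpha_l\le1,\qquad\sum_l\alpha_ls_lc_{\sigma\tau_l}\le2g_\sigma\cdot b\quad\text{for every }\sigma.$$
Its value is $\sum_l\alpha_l[u_{\tau_l}+a_{\tau_l}\phi_4(s_l)]$, where $\phi_4(s)=(1-s^{-3})/3$. Let $U(b)$ be the supremum of the values of the plans for $b$. Then $U$ is bounded and monotone, and $U(0)=0$. It is concave, because two plans can be mixed by rescaling their weights and joining the lists.

To see that $U$ is Lipschitz, note that $u_\tau+a_\tau\phi_4(s)$ is negative for $s\le1/3$ and always below $4$, so it is at most $12s$. Let $\|b-b'\|_1=\eta$, and take a plan for $b$ with $S=\sum_l\alpha_ls_l>0$. In passing to $b'$, the right side of each constraint falls by at most $4\eta$, while the left side is at least $S/2$. Multiplying the weights by $(1-8\eta/S)^+$ therefore gives a plan for $b'$. The value falls by at most $(8\eta/S)\,12S=96\eta$.

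The plans for $tb$ are obtained from those for $b$ by replacing each $s_l$ with $ts_l$. The resulting value is affine in $t^{-3}$. So $\varphi(t)=U(tb)$ equals $H(t^{-3})$ for a convex function $H$. This implies $\varphi'_-\le\varphi'_+$, and the concavity of $\varphi$ gives the reverse inequality. Thus $\varphi$ is differentiable, and $t^4\varphi'(t)=-3H'(t^{-3})$ is nondecreasing. So the curvature is at most $4$.

The single triple $(1,1,\sigma)$ is a plan for $x_\sigma$, so $U(1)\ge U(x_\sigma)\ge u_\sigma>0$. Hence, for $b=1$, the derivative $\varphi'$ is positive somewhere in $(0,1)$, and therefore on all of $[1,2]$. This gives (N).

By \eqref{eq:afriat} and \eqref{eq:Gamma}, $u_\tau+a_\tau\phi_4(s)\le u_\sigma-a_\sigma+a_\sigma sc_{\sigma\tau}$ for all $s>0$. Summing over a plan and using $u_\sigma\ge a_\sigma$ gives
$$U(b)\le u_\sigma+a_\sigma(2g_\sigma\cdot b-1).$$
If $b$ is tradable under $\pi_\sigma$, then $g_\sigma\cdot b=p_\sigma\cdot b$. So $x_\sigma$ is optimal among the tradable bundles that cost at most $1/2$, and its utility is $u_\sigma$.

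Thus $(p_\sigma,x^1_\sigma,x^2_\sigma)$ is an equilibrium of $\Ec(\pi_\sigma)$. The classifications $\pi_{(j,+)}$ and $\pi_{(j,-)}$ are at distance $\delta_j\sim\frac23\theta_j^4$, and the payoffs of agent 1 differ by $\Delta_j\sim2\theta_j$. \qed

\subsection*{Proof of Theorem~\ref{thm:lower}}

We use the welfare weights of Negishi (1960), let the size of each agent vary, and add a penalty in the spirit of Br\o ndsted and Rockafellar (1965). The constants in $O(\cdot)$ depend only on $\gamma$ and the claims, and in part (c) also on $R$.

\paragraph{A welfare function.}
Let $(p,x)\in\W(\G)$ have payoffs $u$, and put $\alpha_i=1/\lambda_i\in[\kappa_i,2/\gamma]$. For $r\in[1/2,2]$ and $z\in L^1_+$, let
$$T_i(r,z)=r\,[U_i(z/r)-u_i].$$
This function is jointly concave and norm-continuous, and $|T_i|\le2$ when $z\le1$. Let $K(\Hh)$ be the weakly compact set of pairs $(r,z)$ with $r\in[1/2,2]^n$ and $z$ feasible for $\Hh$. Define
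$$L(r,z)=\sum_i\bigl[\alpha_iT_i(r_i,z^i)+\kappa_i(r_i-1)\bigr].$$
On $K(\G)$, inequality \eqref{eq:mult} gives $\alpha_iT_i(r_i,z^i)\le p\cdot z^i-\kappa_ir_i$. Hence $L\le0$ on $K(\G)$.

Call $\Hh$ \emph{$\eps$-close} if $L\le\eps$ on $K(\Hh)$, and some allocation feasible for $\Hh$ gives each agent $i$ at least $u_i-\eps$. Every $\Hh$ is $(6n\bar\mu/\gamma)$-close. Indeed, by Lemma~\ref{lem:copy} with $s=1/r_i$, copying an allocation from $\Hh$ to $\G$ lowers each $T_i$ by at most $3\bar\mu$, and copying $x$ to $\Hh$ lowers each utility by at most $2\bar\mu$.

If $\G_m\to\G$ pointwise, then $\G_m$ is $\eps_m$-close for some $\eps_m\to0$. Indeed, $E_{\G_m}x^i\to x^i$ in norm. Also, by $(*)$, any sequence of points of $K(\G_m)$ has a subsequence that converges weakly to a point of $K(\G)$, and $L$ is weakly upper-semicontinuous.

It therefore suffices to show that $u$ is $O(\sqrt\eps)$-attainable under every $\eps$-close $\Hh$. We may assume that $\eps$ is small. Otherwise any equilibrium of $\Ec(\Hh)$ will do, after enlarging the constant.

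\paragraph{The penalized problem.}
Let $Z=[1/2,2]$ for parts (a) and (b), and $Z=\{1\}$ for part (c). The function
$$\Phi_i(r,z)=\alpha_i\bigl(1-e^{-T_i(r,z)}\bigr)+\kappa_i(r-1)-(r-1)^2$$
is concave, norm-continuous and monotone in $z$. Let $(r,z)$ maximize $\Phi=\sum_i\Phi_i(r_i,z^i)$ over the points of $K(\Hh)$ with $r\in Z^n$. By monotonicity we may assume $\sum_iz^i=1$. Write $T_i=T_i(r_i,z^i)$. Since $\Hh$ is $\eps$-close,
\begin{equation}\label{eq:sandwich}
-O(\eps)\le\Phi(r,z)\le L(r,z)\le\eps.
\end{equation}
Now $L-\Phi=\sum_i[\alpha_i(T_i-1+e^{-T_i})+(r_i-1)^2]$, and $|T_i|\le2$. Hence
\begin{equation}\label{eq:small}
T_i=O(\sqrt\eps)\qquad\text{and}\qquad r_i=1+O(\sqrt\eps).
\end{equation}

\paragraph{Prices.}
For $e\in L^\infty_+(\Hh)$, let $S(e)$ be the value of the same problem with total supply $e$ in place of $1$. The function $S$ is finite, concave and monotone, so it is bounded near $1$ in the sup norm. It therefore has a supergradient $\ell\ge0$ at $1$ in the dual of $L^\infty(\Hh)$. For $A\in\Hh$,
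$$\ell(\one_A)\le S(1)-S(\one_{\I\setminus A})\le\sum_i\bigl[\Phi_i(r_i,z^i)-\Phi_i(r_i,z^i\one_{\I\setminus A})\bigr].$$
The right side tends to zero with $\omega(A)$. So $\ell$ is countably additive and is represented by some $q\in L^1_+(\Hh)$. For $r'\in Z$ and $z'\in L^\infty_+(\Hh)$,
\begin{equation}\label{eq:dec}
\Phi_i(r',z')-\Phi_i(r_i,z^i)\le S(1-z^i+z')-S(1)\le q\cdot(z'-z^i).
\end{equation}
Put $y^i=z^i/r_i$. Taking $r'=r_i$ in \eqref{eq:dec} shows that $U_i(b)>U_i(y^i)$ implies $q\cdot b>q\cdot y^i$ for $b\in L^\infty_+(\Hh)$. By truncation, this extends to $b\in L^1_+(\Hh)$. By \eqref{eq:small}, $U_i(y^i)=u_i+O(\sqrt\eps)$.

\paragraph{Expenditures.}
We claim that
\begin{equation}\label{eq:exp}
q\cdot y^i=\kappa_i+O(\sqrt\eps).
\end{equation}
Suppose $Z=[1/2,2]$. By \eqref{eq:dec}, the function $t\mapsto\Phi_i(t,ty^i)-t\,q\cdot y^i$ is maximized on $Z$ at $r_i$, which is an interior point by \eqref{eq:small}. Since $T_i(t,ty^i)=t[U_i(y^i)-u_i]$, the first-order condition is
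$$q\cdot y^i=\alpha_ie^{-T_i}[U_i(y^i)-u_i]+\kappa_i-2(r_i-1).$$
This gives \eqref{eq:exp}.

Suppose $Z=\{1\}$ and the curvature is at most $R$. Then $y=z$. Let $D_i\in[0,1]$ be the derivative of $U_i(sy^i)$ at $s=1$. Taking $z'=sy^i$ in \eqref{eq:dec} gives $q\cdot y^i=\alpha_ie^{-T_i}D_i$. By \eqref{eq:ray}, for $|t|\le1/2$,
$$T_i(1+t,y^i)\ge(1+t)\Bigl[T_i+D_i\,\phi_R\Bigl(\frac1{1+t}\Bigr)\Bigr]=T_i+t(T_i-D_i)+O(t^2).$$
By \eqref{eq:sandwich} and the bound $L\le\eps$ on $K(\Hh)$, changing $r_i$ from $1$ to $1+t$ raises $L$ by at most $O(\eps)$. So
$$t\,[\alpha_i(T_i-D_i)+\kappa_i]\le O(\eps+t^2).$$
Take $t=\pm\sqrt\eps$, or let $t\to0$ from both sides if $\eps=0$. With \eqref{eq:small}, this gives $\alpha_iD_i=\kappa_i+O(\sqrt\eps)$, and \eqref{eq:exp} follows.

\paragraph{Endowments.}
Let $e=\sum_iy^i$ and $e^i=\frac{q\cdot y^i}{q\cdot e}\,e$. Then $\sum_ie^i=e$ and $q\cdot e^i=q\cdot y^i$. So $y$ is competitive for these endowments, at the price $q/(q\cdot1)$. By \eqref{eq:small}, $\|e-1\|_\infty=O(\sqrt\eps)$, and then \eqref{eq:exp} gives $\|e^i-\kappa_i\|_\infty=O(\sqrt\eps)$. When $Z=\{1\}$ we have $e=1$, so the $e^i$ are positive constants with sum $1$. \qed

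\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt \parsep=2pt}
\item Afriat, S.N. (1967). The construction of utility functions from expenditure data. \emph{International Economic Review} 8, 67--77.
\item Bewley, T.F. (1972). Existence of equilibria in economies with infinitely many commodities. \emph{Journal of Economic Theory} 4, 514--540.
\item Boylan, E.S. (1971). Equiconvergence of martingales. \emph{Annals of Mathematical Statistics} 42, 552--559.
\item Br\o ndsted, A. and R.T. Rockafellar (1965). On the subdifferentiability of convex functions. \emph{Proceedings of the American Mathematical Society} 16, 605--611.
\item Cotter, K.D. (1986). Similarity of information and behavior with a pointwise convergence topology. \emph{Journal of Mathematical Economics} 15, 25--38.
\item Dana, R.-A. (1995). An extension of Milleron, Mitjushin and Polterovich's result. \emph{Journal of Mathematical Economics} 24, 259--269.
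\item Debreu, G. (1962). New concepts and techniques for equilibrium analysis. \emph{International Economic Review} 3, 257--273.
\item Douglas, R.G. (1965). Contractive projections on an $L_1$ space. \emph{Pacific Journal of Mathematics} 15, 443--462.
\item Einy, E., O. Haimanko, D. Moreno and B. Shitovitz (2005). On the continuity of equilibrium and core correspondences in economies with differential information. \emph{Economic Theory} 26, 793--812.
\item Fuentes, M. (2026). Continuity of equilibria in spaces of Bochner and Gel'fand economies. arXiv:2606.12492.
\item Hildenbrand, W. and J.-F. Mertens (1972). Upper hemi-continuity of the equilibrium-set correspondence for pure exchange economies. \emph{Econometrica} 40, 99--108.
\item Kroer, C., A. Peysakhovich, E. Sodomka and N.E. Stier-Moses (2022). Computing large market equilibria using abstractions. \emph{Operations Research} 70; arXiv:1901.06230.
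\item Kud\=o, H. (1974). A note on the strong convergence of $\sigma$-algebras. \emph{Annals of Probability} 2, 76--83.
\item Landers, D. and L. Rogge (1986). An inequality for the Hausdorff-metric of $\sigma$-fields. \emph{Annals of Probability} 14, 724--730.
\item Mas-Colell, A. (1991). On the uniqueness of equilibrium once again. In W. Barnett et al.\ (eds.), \emph{Equilibrium Theory and Applications}. Cambridge University Press.
\item Milleron, J.-C. (1974). Unicit\'e et stabilit\'e de l'\'equilibre en \'economie de distribution. S\'eminaire d'\'Econom\'etrie Roy--Malinvaud.
\item Mitjushin, L.G. and V.M. Polterovich (1978). Criteria for monotonicity of demand functions (in Russian). \emph{Ekonomika i Matematicheskie Metody} 14, 122--128.
\item Negishi, T. (1960). Welfare economics and existence of an equilibrium for a competitive economy. \emph{Metroeconomica} 12, 92--97.
\item Rogge, L. (1974). Uniform inequalities for conditional expectations. \emph{Annals of Probability} 2, 486--489.
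\item Shapley, L.S. and M. Shubik (1977). An example of a trading economy with three competitive equilibria. \emph{Journal of Political Economy} 85, 873--875.
\item Toda, A.A. and K.J. Walsh (2024). Recent advances on uniqueness of competitive equilibrium. \emph{Journal of Mathematical Economics}; arXiv:2402.00998.
\item Urbinati, N. and M. LiCalzi (2025). Market allocations under conflation of goods. \emph{International Economic Review}; arXiv:2412.18875. Results are cited by their arXiv numbering.
\item Van Zandt, T. (1993). The Hausdorff metric of $\sigma$-fields and the value of information. \emph{Annals of Probability} 21, 161--167.
\end{list}
}

\end{document}
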